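\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Polynomial bounds for Scott's Conjecture in the absence of half graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs is polynomially $\chi$-bounded if the chromatic number of its members is at most a polynomial in their clique number.

Scott (1997) conjectured that excluding all induced subdivisions of a graph $H$ bounds the chromatic number in terms of the clique number. This is false even for string graphs, by a result of Pawlik et al.\ (2014). Where it is true, most of the known bounds are exponential or worse.

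We show that, within any bounded distance, half graphs are the only obstruction to a polynomial bound, for every $H$. If a graph has no induced subdivision of $H$ and no large half graph, then either its chromatic number is polynomial in its clique number, or some induced subgraph has much larger chromatic number than all of its balls of a prescribed radius. It follows that every hereditary class of finite asymptotic dimension with no large half graph is polynomially $\chi$-bounded. This applies to string graphs, to graphs with no long hole, and to graphs excluding a planar graph as an induced minor.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. A class is \emph{hereditary} if it contains every induced subgraph of each of its members. Such a class is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$, and \emph{polynomially $\chi$-bounded} if $f$ can be taken to be a polynomial. A graph is \emph{IS$H$-free} if none of its induced subgraphs is a subdivision of $H$.

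Scott \cite{Scott} conjectured that the IS$H$-free graphs form a $\chi$-bounded class for every $H$, and proved this for trees. Other positive instances include cycles \cite{CSSholes}, banana trees \cite{banana}, and a complete bipartite graph with one extra vertex that has exactly two neighbours, both on the same side \cite{CSiSp}. Pawlik et al.\ \cite{Pawlik} disproved the conjecture by showing that Burling's triangle-free graphs of large chromatic number are string graphs. Abrishami et al.\ \cite{ABD} then proved that cliques and Burling graphs are the only causes of large chromatic number in a hereditary class of finite asymptotic dimension. Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW} recently showed that this covers every class excluding a string graph as an induced minor.

Much less is known about the size of the bounds. The proofs usually go by induction on the clique number and lose at least a constant factor at each step. Cameron, Sintiari and Spirkl \cite{CSiSp} name this induction as one of the two reasons why their bound is not polynomial. In general $\chi$-boundedness does not imply a polynomial bound \cite{BDW}. The main general tool that does give polynomial bounds is the theorem of K\"uhn and Osthus \cite{KO}, in the form due to Bourneuf, Buci\'c, Cook and Davies \cite{BBCD} and to Gir\~ao and Hunter \cite{GH}: an IS$H$-free graph with no $K_{s,s}$ subgraph has average degree polynomial in $s$. This gives no information about graphs containing very large complete bipartite subgraphs.

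We replace complete bipartite graphs by half graphs. A \emph{half graph of order $k$} in $G$ consists of two sequences of vertices $a_1,\dots,a_k$ and $b_1,\dots,b_k$ such that $a_i$ is adjacent to $b_j$ if and only if $i\le j$. Nothing is required of the edges within either sequence. A half graph of order $2s$ contains $K_{s,s}$, so excluding a half graph is weaker than excluding a complete bipartite subgraph. It is much weaker: complete multipartite graphs, line graphs, and the complements of $K_{s,s}$-free graphs all have half graphs of bounded order only.

Our main result is that, once a half graph is excluded, every hereditary class of finite asymptotic dimension is polynomially $\chi$-bounded. Such classes exclude all short induced subdivisions of some graph, and they include the known counterexamples to Scott's Conjecture. In this setting, therefore, one hypothesis removes the counterexamples and also removes the need for induction on the clique number.

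This falls short of a polynomial bound for all IS$H$-free graphs with no large half graph, which we have not been able to prove. For arbitrary $H$ we prove that a superpolynomial chromatic number cannot be accounted for by balls of any fixed radius (Theorem~\ref{thm:details}).

\section{Preliminaries}

For $X\subseteq V(G)$ we write $\chi(X)$ for $\chi(G[X])$. We often use that $\chi(X\cup Y)\le\chi(X)+\chi(Y)$. The \emph{ball of radius $\rho$} about a vertex $v$ is the set of vertices at distance at most $\rho$ from $v$. For a non-null graph $G$, let $\chi^\rho(G)$ be the largest chromatic number of a ball of radius $\rho$ in $G$.

We allow the two sequences of a half graph to share vertices, but this makes little difference. The vertices within each sequence are distinct, and $a_i\ne b_i$. So the graph on $\{1,\dots,k\}$ that joins $i$ to $j$ whenever $a_i=b_j$ has maximum degree at most two. An independent set in this graph gives a half graph of order at least $k/3$ whose vertices are all distinct.

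A class has \emph{asymptotic dimension at most $d$} if for every $\delta$ there exists $\rho$ with the following property. The vertex-set of each member $G$ can be partitioned into sets of diameter at most $\rho$ (measured in $G$), and these sets can be given $d+1$ colours so that distinct sets of the same colour are at distance more than $\delta$. Taking $\delta=1$, we obtain a positive integer $\rho$ such that every non-null member $G$ satisfies
\begin{equation}\label{eq:asdim}
\chi(G)\le (d+1)\,\chi^\rho(G).
\end{equation}

We will use the following result. A \emph{$(\le r)$-subdivision} is a subdivision in which each edge receives at most $r$ new vertices.

\begin{theorem}[Abrishami et al.\ \cite{ABD}]\label{thm:short}
For every hereditary class $\cC$ of finite asymptotic dimension and every $r\ge1$, there is a graph $F$ such that no member of $\cC$ contains an induced $(\le r)$-subdivision of $F$.
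\end{theorem}

The next two results supply our examples. A \emph{string graph} is an intersection graph of curves in the plane; every planar graph is a string graph. A \emph{region intersection graph} over a class $\mathcal H$ is an intersection graph of connected vertex-sets in a member of $\mathcal H$. String graphs are the region intersection graphs over planar graphs. An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges.

\begin{theorem}[Abrishami et al.\ \cite{ABD}]\label{thm:rig}
The region intersection graphs over a proper minor-closed class have finite asymptotic dimension.
\end{theorem}

\begin{theorem}[Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW}]\label{thm:himw}
For every string graph $H$, the graphs that do not have $H$ as an induced minor have finite asymptotic dimension.
\end{theorem}

\section{The Main Result}

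\begin{theorem}\label{thm:main}
Let $\cC$ be a hereditary class of finite asymptotic dimension. There is a constant $C$ such that, for every $k\ge2$, every $G\in\cC$ with no half graph of order $k$ satisfies
\[
\chi(G)\le \omega(G)^{k^C}.
\]
\end{theorem}

A graph has no induced subdivision of a cycle exactly when it does not have that cycle as an induced minor. Theorems~\ref{thm:rig}--\ref{thm:main} therefore give the following.

\begin{corollary}\label{cor:examples}
For every $k$, the graphs with no half graph of order $k$ in each of the following classes form a polynomially $\chi$-bounded class:
\begin{enumerate}[label=(\alph*)]
\item string graphs, and more generally region intersection graphs over a proper minor-closed class;
\item graphs excluding a fixed string graph, such as a planar graph, as an induced minor;
\item IS$H$-free graphs, where $H$ is a fixed cycle.
\end{enumerate}
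\end{corollary}

Neither hypothesis of Theorem~\ref{thm:main} can simply be dropped. Burling graphs show that a condition such as excluding half graphs is needed. Graphs of girth at least five have no half graph of order three, and they have unbounded chromatic number \cite{Erdos}.

The proof follows the approach of Scott \cite{Scott}, who compared the chromatic number of a graph with that of its balls. We choose the branch vertices of a subdivision as centres of nested balls, as in the reduction of the control radius by Chudnovsky, Scott and Seymour \cite{CSSchand}. It is then fairly easy to avoid unwanted edges in one direction, by choosing each new path far from the old ones. The difficulty is that a vertex of an old path may be adjacent to almost every candidate for a new path. Such an asymmetry produces a half graph, so we can remove it at polynomial cost. This step is a version, for chromatic number, of the splitting argument familiar from stability theory; see Malliaris and Shelah \cite{MS}. The same argument deals with large cliques, and it takes the place of the induction on $\omega$.

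Section~\ref{section:sparse} contains this argument, and Section~\ref{section:main} contains the proof of Theorem~\ref{thm:main}.

\section{Sparse pairs of maps}\label{section:sparse}

In this section $k,w\ge2$ are integers, and $G$ is a graph with $\omega(G)\le w$ and with no half graph of order $k$.

Let $X\subseteq V(G)$, and let $f$ and $g$ be maps from $X$ to $V(G)$. The ordered pair $(f,g)$ is \emph{$\theta$-sparse on $X$} if, for every $x\in X$,
\[
\chi\big(\{y\in X: f(x)\text{ is adjacent to }g(y)\}\big)\le\theta .
\]
This property is preserved when $X$ is replaced by a subset or $\theta$ is increased. No vertex is adjacent to itself, and the maps need not be injective.

\begin{lemma}\label{lem:clique}
Let $Z\subseteq V(G)$ be non-empty, and let $f:Z\to V(G)$. Then there exists $y\in Z$ such that
\[
\chi\big(\{x\in Z: f(x)\text{ is not adjacent to }f(y)\}\big)\ge \chi(Z)/w .
\]
\end{lemma}

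\begin{proof}
Let $K$ be a maximal clique of $G[f(Z)]$. Every vertex of $f(Z)$ is non-adjacent to some member of $K$, possibly itself. Hence $Z$ is the union of the sets $\{x\in Z: f(x)\text{ is not adjacent to }u\}$ for $u\in K$. There are at most $w$ of these sets, so one of them has chromatic number at least $\chi(Z)/w$.
\end{proof}

The next lemma says that, after passing to a subset, sparseness is symmetric and every map is sparse with itself.

\begin{lemma}\label{lem:sparse}
Let $m\ge1$ and $\theta\ge1$. Let $X\subseteq V(G)$ with $\chi(X)\ge w^{k(m+1)}\theta$, and let $f,g:X\to V(G)$. Suppose that either $f=g$, or $(g,f)$ is $\theta$-sparse on $X$. Then there exist $Y\subseteq X$ and $\theta'\ge\theta$ such that $\chi(Y)\ge w^m\theta'$ and $(f,g)$ is $\theta'$-sparse on $Y$.
\end{lemma}

\begin{proof}
Suppose not. For $0\le i\le k$, let $\theta_i=w^{(k-i)(m+1)}\theta$. We construct sets $X=X_0\supseteq X_1\supseteq\dots\supseteq X_k$ with $\chi(X_i)\ge\theta_i$, and vertices $x_i,y_i\in X_{i-1}$ for $1\le i\le k$, such that:
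\begin{enumerate}[label=(\alph*)]
\item $f(x_i)$ is adjacent to $g(y_i)$, and to $g(y)$ for every $y\in X_i$;
\item $g(y_i)$ is not adjacent to $f(x)$ for any $x\in X_i$.
\end{enumerate}

Suppose that $X_{i-1}$ has been constructed. We have $\chi(X_{i-1})\ge\theta_{i-1}=w^m\cdot w\theta_i$ and $w\theta_i\ge\theta$. By assumption, then, $(f,g)$ is not $w\theta_i$-sparse on $X_{i-1}$. So there exists $x_i\in X_{i-1}$ such that the set
\[
Z=\{y\in X_{i-1}: f(x_i)\text{ is adjacent to }g(y)\}
\]
has $\chi(Z)>w\theta_i$. If $f=g$, choose $y_i\in Z$ as in Lemma~\ref{lem:clique}. Otherwise choose $y_i\in Z$ arbitrarily. In both cases, let
\[
X_i=\{x\in Z: f(x)\text{ is not adjacent to }g(y_i)\}.
\]
In the first case $\chi(X_i)\ge\chi(Z)/w>\theta_i$. In the second case $(g,f)$ is $\theta$-sparse, so $\chi(X_i)\ge\chi(Z)-\theta>w\theta_i-\theta\ge\theta_i$. Statements (a) and (b) hold by construction.

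Now let $a_i=f(x_i)$ and $b_i=g(y_i)$. If $i\le j$, then either $i=j$ or $y_j\in X_i$, so $a_i$ is adjacent to $b_j$ by (a). If $i>j$, then $x_i\in X_j$, so $a_i$ is not adjacent to $b_j$ by (b). This is a half graph of order $k$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{section:main}

The following theorem makes no assumption about asymptotic dimension. A subdivision of $K_t$ in which every edge is subdivided contains an induced subdivision of every graph on at most $t$ vertices. So outcome (a) cannot occur in an IS$H$-free graph when $t\ge|V(H)|$.

\begin{theorem}\label{thm:details}
For all integers $t\ge2$ and $\rho\ge1$ there is an integer $c=c(t,\rho)$ with the following property. Let $k,w\ge2$ and $a\ge1$ be integers. Let $G'$ be a graph with no half graph of order $k$, with $\omega(G')\le w$, and with $\chi(G')\ge w^{ak^c}$. Then either
\begin{enumerate}[label=(\alph*)]
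\item $G'$ contains an induced subdivision of $K_t$ in which every edge is replaced by a path of length at least $2$ and at most $2\rho$; or
\item $G'$ has a non-null induced subgraph $J$ with $\chi(J)\ge w^a\chi^\rho(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\rho$.

For $\rho=1$, take $c=3$. Since $ak^3\ge k(a+2)$, we can apply Lemma~\ref{lem:sparse} with $X=V(G')$, $f=g=\id$, $\theta=1$ and $m=a+1$. We obtain $Y$ and $\theta'\ge1$ such that $\chi(Y)\ge w^{a+1}\theta'$ and the neighbour-set of each vertex in $G'[Y]$ has chromatic number at most $\theta'$. Then $\chi^1(G'[Y])\le\theta'+1\le w\theta'$, so (b) holds with $J=G'[Y]$.

Now let $\rho\ge2$. Let $m_0$ be a positive integer with $2^{m_0}>t^2\rho+t^2(t\rho)^2$, let $N=2t+(t\rho)^2$, and let
\[
c(t,\rho)=c(t,\rho-1)+m_0+2N .
\]
Suppose that neither (a) nor (b) holds. Apply the inductive hypothesis with $ak^{m_0+2N}$ in place of $a$. Since $k^{m_0+2N}\ge m_0(2k)^N$, it gives a non-null induced subgraph $G$ of $G'$ such that
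\[
\chi(G)\ge w^{am_0(2k)^N}\tau,\qquad\text{where }\tau=\chi^{\rho-1}(G)\ge1 .
\]
From now on we work in $G$.

We maintain a pair $(X,\theta)$ with $X\subseteq V(G)$ and $\theta\ge\tau$, starting with $(V(G),\tau)$. The set $X$ will only shrink, and $\theta$ will only grow. The pair has \emph{margin $m$} if $\chi(X)\ge w^m\theta$. A \emph{step} replaces a pair of margin $2km$ by a pair of margin $m$, where $m\ge a$ is an integer. The initial pair has margin $am_0(2k)^N$, so we can take up to $N$ steps and still have margin $m_0$.

Since $2km\ge k(m+1)$, an application of Lemma~\ref{lem:sparse} is a step. The first claim gives a second kind of step.

\begin{claim}\label{cl:ball}
Let $(X,\theta)$ have margin $2km$, where $m\ge a$. Then there exists $v\in X$ such that $(L,\theta)$ has margin $m$, where $L$ is the set of vertices at distance exactly $\rho$ from $v$ in $G[X]$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:ball}.}
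Since (b) fails for $J=G[X]$, some ball $B$ of radius $\rho$ in $G[X]$ satisfies
\[
\chi(B)>\chi(X)/w^a\ge w^{2km-a}\theta\ge w^{m+1}\theta .
\]
Let $v$ be its centre. The set $B\sm L$ lies in a ball of radius $\rho-1$ in $G$, so $\chi(B\sm L)\le\tau\le\theta$. Hence $\chi(L)\ge(w^{m+1}-1)\theta\ge w^m\theta$. This proves Claim~\ref{cl:ball}.
\medskip

We now choose the branch vertices $v_1,\dots,v_t$, together with sets $V(G)=C_0\supseteq C_1\supseteq\dots\supseteq C_t$. Suppose that the current set is $C_{j-1}$. Apply Claim~\ref{cl:ball} to obtain $v_j\in C_{j-1}$ and a set $L_j$. For each $y\in L_j$, fix a shortest path $P_j(y)$ from $v_j$ to $y$ in $G[C_{j-1}]$, with vertices
\[
v_j,\ p_j^1(y),\ p_j^2(y),\ \dots,\ p_j^\rho(y)=y
\]
in order. The neighbour-set of any vertex has chromatic number at most $\tau$, because $\rho-1\ge1$. So $(p_j^1,\id)$ is $\tau$-sparse on $L_j$. By Lemma~\ref{lem:sparse}, a second step gives a set $C_j\subseteq L_j$ on which $(\id,p_j^1)$ is $\theta$-sparse, for the new value of $\theta$.

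This uses $2t$ steps in total. The next claim holds for the current value of $\theta$, and so for all later values.

\begin{claim}\label{cl:oneway}
Let $1\le j\le t$ and $1\le s\le\rho$. Let $u\in V(G)$, and suppose that $s\ge2$ or $u\in C_j$. Then
\[
\chi\big(\{y\in C_j: u\text{ is adjacent to }p_j^s(y)\}\big)\le\theta .
\]
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:oneway}.}
If $s\ge2$, then every $y$ in this set is at distance at most $1+(\rho-s)\le\rho-1$ from $u$. So the set has chromatic number at most $\tau\le\theta$. If $s=1$, then $u\in C_j$, and the bound holds because $(\id,p_j^1)$ is $\theta$-sparse on $C_j$. This proves Claim~\ref{cl:oneway}.
\medskip

Let $\cF$ be the family of the $t\rho$ maps $p_j^s$, restricted to $C_t$.

\begin{claim}\label{cl:all}
There is a pair $(X,\theta)$ of margin $m_0$, with $X\subseteq C_t$, such that $(f,g)$ is $\theta$-sparse on $X$ for all $f,g\in\cF$.
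\end{claim}

\noindent\textit{Proof of Claim \ref{cl:all}.}
We first show that, for $f=p_i^r$ and $g=p_j^s$ with $(i,r)\ne(j,s)$, at least one of $(f,g)$ and $(g,f)$ is already $\theta$-sparse on $C_t$. If $s\ge2$, then $(f,g)$ is $\theta$-sparse by Claim~\ref{cl:oneway}. If $r\ge2$, the same holds for $(g,f)$. Otherwise $r=s=1$, and by symmetry we may assume that $i>j$. Then $f$ takes its values in $C_{i-1}\subseteq C_j$, so $(f,g)$ is $\theta$-sparse, again by Claim~\ref{cl:oneway}.

Thus every ordered pair from $\cF$ is either already $\theta$-sparse or satisfies the hypothesis of Lemma~\ref{lem:sparse}. This remains true as the set shrinks and $\theta$ grows, and a pair that has become sparse stays sparse. We apply Lemma~\ref{lem:sparse} to the pairs that are not yet sparse, one at a time. This takes at most $(t\rho)^2$ further steps, so at most $N$ steps in all. This proves Claim~\ref{cl:all}.
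\medskip

Fix $X$ and $\theta$ as in Claim~\ref{cl:all}. Call $y\in X$ \emph{clean} if, for all distinct $i,j\in\{1,\dots,t\}$, the vertex $v_i$ does not belong to $P_j(y)$ and has no neighbour in $P_j(y)$.

\begin{claim}\label{cl:clean}
The vertices of $X$ that are not clean form a set of chromatic number at most $t^2\rho\,\theta$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:clean}.}
Every vertex of $C_i$ is at distance exactly $\rho\ge2$ from $v_i$ in the induced subgraph $G[C_{i-1}]$. So $v_i$ does not belong to $C_i$ and has no neighbour in $C_i$. If $i<j$, then $P_j(y)$ lies in $C_{j-1}\subseteq C_i$, and so the condition holds for every $y\in X$. In particular, $v_1,\dots,v_t$ are distinct and pairwise non-adjacent.

Now let $i>j$, so that $v_i\in C_j$. The only vertex of $P_j(y)$ in $C_j$ is $y$, and $y\ne v_i$ since $y\in C_i$. Hence $v_i$ does not belong to $P_j(y)$. The condition can therefore fail only if $v_i$ is adjacent to $p_j^s(y)$ for some $s\in\{1,\dots,\rho\}$. By Claim~\ref{cl:oneway}, for each of the at most $t^2\rho$ triples $(i,j,s)$, the vertices $y$ for which this happens form a set of chromatic number at most $\theta$. This proves Claim~\ref{cl:clean}.
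\medskip

For $y\in X$, let $Q(y)=\{f(y):f\in\cF\}$. Say that $y'\in X$ \emph{clashes} with $y$ if some vertex of $Q(y)$ is adjacent to some vertex of $Q(y')$. Since $\rho\ge2$, every vertex of $Q(y)$ has a neighbour in $Q(y)$. So if $y'$ does not clash with $y$, then $Q(y)$ and $Q(y')$ are disjoint and have no edges between them.

By Claim~\ref{cl:all}, the vertices that clash with a given $y$ form a set of chromatic number at most $(t\rho)^2\theta$. We have
\[
\chi(X)\ge w^{m_0}\theta>\big(t^2\rho+t^2(t\rho)^2\big)\theta .
\]
Using Claim~\ref{cl:clean}, we can therefore choose clean vertices $y_{ij}\in X$ for $1\le i<j\le t$, one at a time, so that no two of them clash.

For $i<j$, the paths $P_i(y_{ij})$ and $P_j(y_{ij})$ share the vertex $y_{ij}$. Let $R_{ij}$ be a shortest path from $v_i$ to $v_j$ in the subgraph induced on the union of their vertex-sets. Then $R_{ij}$ is an induced path of length at least $2$ and at most $2\rho$, and its interior lies in $Q(y_{ij})$. The interiors of these paths are pairwise disjoint, with no edges between them. Since $y_{ij}$ is clean, no vertex $v_h$ with $h\notin\{i,j\}$ belongs to $R_{ij}$ or has a neighbour in it. Hence the paths $R_{ij}$ form an induced subdivision of $K_t$ as in (a). This contradiction completes the proof.
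\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC$ have asymptotic dimension at most $d$, and choose $\rho$ as in \eqref{eq:asdim}. By Theorem~\ref{thm:short}, there is a graph $F$ such that no member of $\cC$ contains an induced $(\le 2\rho-1)$-subdivision of $F$. Let $t=\max\{|V(F)|,2\}$, choose a positive integer $a$ with $2^a>d+1$, and let $C=c(t,\rho)+a$.

Let $G\in\cC$ have no half graph of order $k$. We may assume that $w=\omega(G)\ge2$, since otherwise $G$ has no edges. Suppose that $\chi(G)>w^{k^C}$. Since $k^C\ge ak^{c(t,\rho)}$, Theorem~\ref{thm:details} applies.

In outcome (a), label $|V(F)|$ of the branch vertices by the vertices of $F$. Keep these, together with the paths that correspond to edges of $F$. Every edge of $K_t$ was subdivided, so what remains is an induced $(\le2\rho-1)$-subdivision of $F$, a contradiction. In outcome (b), the graph $J$ belongs to $\cC$ and satisfies $\chi(J)>(d+1)\chi^\rho(J)$, contrary to \eqref{eq:asdim}.
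\end{proof}

We have not tried to optimize the exponent, but it cannot be replaced by an absolute constant, even for classes of asymptotic dimension zero. Fix $s\ge3$, and consider the graphs whose complement has no $K_{s,s}$ subgraph. They have no half graph of order $6s$. They have no independent set of size $2s$, so their components have bounded diameter. The random graph on $n$ vertices with edge probability $n^{-2/s}$ has at most one copy of $K_{s,s}$ in expectation. With high probability it also has no independent set larger than $3n^{2/s}\ln n$. For large $n$, some such graph therefore has at most two copies of $K_{s,s}$ and no independent set larger than this. Delete a vertex from each copy and take the complement. The result is a member of the class with $\omega\le3n^{2/s}\ln n$ and $\chi\ge(n-2)/(2s)$. So any polynomial bound for this class has degree at least $s/2$.

It remains open whether, for every $H$ and $k$, the IS$H$-free graphs with no half graph of order $k$ are polynomially $\chi$-bounded. Scott and Seymour \cite{banana} conjectured that the chromatic number of an IS$H$-free graph is bounded in terms of the chromatic numbers of its balls of radius two. By Theorem~\ref{thm:details}, a positive answer would follow from this quantitative form of their conjecture: for every $H$ there exist $\rho$ and $a$ such that every IS$H$-free graph $G$ with at least one edge satisfies $\chi(G)<\omega(G)^a\chi^\rho(G)$.

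\end{document}
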